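# Streaming approximability of finite CSPs is undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

Chou, Golovnev, Sudan and Velusamy classified the gap versions of all finite constraint satisfaction problems (CSPs) for sketching algorithms. Each problem is either solvable in polylogarithmic space or, up to arbitrarily small slack, needs $\Omega(\sqrt n)$ space. A polynomial-space procedure decides which case holds. They left open the classification for general streaming algorithms.

We prove that no effective classification exists. It is undecidable whether a given family of binary constraints has a nontrivial single-pass approximation in polylogarithmic space. This remains true under the promise that either $O(\log n)$ space suffices or $\Omega(\sqrt n)$ space is necessary.

We also prove that it is undecidable whether the basic linear program beats a random assignment for a given Boolean predicate. Hence the recent dichotomies for sublinear-space and multi-pass streaming cannot be made effective either. All results are unconditional.

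The main new tool is a constraint that forces the order of the stream. In any other order, a small-space algorithm detects the planted assignment. In the forced order, it can follow a computation of a probabilistic automaton through the stream.

## 1 Introduction

This paper asks whether one can tell, from the truth tables of a CSP, if the CSP has a nontrivial streaming approximation. We fix terminology and review earlier work before stating the answer.

### 1.1 CSPs

Let $\mathcal F$ be a family of predicates $[q]^k\to\{0,1\}$. An instance $\Psi$ of $\mathsf{Max\text{-}CSP}(\mathcal F)$ is a list of $m\le \mathrm{poly}(n)$ constraints on $n$ variables. Each constraint applies a member of $\mathcal F$ to $k$ distinct variables. The value $\mathrm{val}_\Psi$ is the largest fraction of constraints satisfied by one assignment. The *$(\gamma,\beta)$-problem* asks to distinguish $\mathrm{val}_\Psi\ge\gamma$ from $\mathrm{val}_\Psi\le\beta$.

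The constant $\rho(\mathcal F)=\inf_\Psi \mathrm{val}_\Psi$ is the trivial approximation. By [CGSV24, Proposition 3.6],
$$\rho(\mathcal F)=\min_{\mathcal D_{\mathcal F}\in\Delta(\mathcal F)}\ \max_{\mathcal D\in\Delta([q])}\ \mathbb E_{f\sim\mathcal D_{\mathcal F},\,x\sim\mathcal D^k}[f(x)],\tag{1.1}$$
where $\Delta(\cdot)$ denotes the set of probability distributions.

### 1.2 Streaming algorithms

A streaming algorithm reads the constraints in adversarial order, keeps $s$ bits of memory, and must be correct with probability $2/3$. It makes one pass unless we say otherwise. A sketching algorithm is a streaming algorithm whose states on two streams can be merged into its state on their concatenation. Our lower bounds allow arbitrary distributions over deterministic algorithms.

Following [CGSV24], $\mathcal F$ is *approximation resistant* for a model if, for every $\varepsilon>0$, the $(1-\varepsilon,\rho(\mathcal F)+\varepsilon)$-problem needs $n^{\Omega(1)}$ space in that model.

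### 1.3 Past work

Max-CUT is resistant for streaming [KKS15, KK19], while Max-DICUT is not [GVV17, CGV20]. Chou, Golovnev, Sudan and Velusamy [CGSV24] explained both facts by a dichotomy for sketching, which holds for all $(\mathcal F,\gamma,\beta)$. Their criterion asks whether two finite-dimensional convex sets intersect. It is decidable in polynomial space, and so is sketching resistance [CGSV24, Theorems 3.4 and 3.8]. For general streaming they obtained a decidable dichotomy when $q=k=2$, and lower bounds in some further cases.

Whether streaming algorithms can outperform sketches on CSPs is listed as open in [STV26]. Singer [Sin25] reports an observation of Saxena that a streaming algorithm can distinguish the sketching-hard distributions for Max-3AND.

With more resources, the threshold is the integrality gap of the basic linear program (LP). Fei, Minzer and Wang [FMW26a] proved this for multi-pass algorithms. For one pass and sublinear space, the algorithm is due to Azarmehr, Behnezhad and Ferrante [ABF26]. The matching lower bound is due to Singer, Tulsiani and Velusamy [STV26] and, independently, to [FMW26b]. The integrality gap is an infimum over all instances, so these theorems give no decision procedure.

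### 1.4 Results

Our main theorem concerns the space regime of [CGSV24].

**Theorem 1.1.** *No algorithm decides, given a family $\mathcal F\subseteq\{[q]^2\to\{0,1\}\}$, whether $\mathcal F$ is approximation resistant for streaming. This holds under the promise that $\rho(\mathcal F)=1/8$ and that one of the following is true.*

1. *For some $\varepsilon>0$, the $(1-\varepsilon,\frac18+\varepsilon)$-problem has a single-pass $O(\log n)$-space algorithm.*
2. *For every $\varepsilon>0$, every single-pass algorithm for the $(1,\frac18+\varepsilon)$-problem needs $\Omega(\sqrt n)$ space.*

So the hardness criterion of [CGSV24] has no decidable analogue for streaming, even for arity two and the single gap $(1,1/8)$. The proof has two further consequences.

**Corollary 1.2.**

1. *Infinitely many binary families are approximation resistant for sketching but satisfy item 1 of Theorem 1.1.*
2. *Let $g:\mathbb N\to\{2,3,\dots\}$ be computable. For some $q$, there is a binary family over $[q]$ with $\rho=1/8$ that satisfies item 1 of Theorem 1.1, but whose $(1,\frac18+\frac1{g(q)})$-problem needs $\Omega(\sqrt n)$ space.*

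Our second theorem covers the regimes governed by the LP. It needs only one Boolean predicate, applied to literals.

**Theorem 1.3.** *No algorithm decides, given $f:\{\pm1\}^k\to\{0,1\}$ with mean $1/8$, whether the basic LP for $f$ has integrality ratio greater than $1/8$. Consequently, it is undecidable which of the following holds, under the promise that one does.*

1. *For some $\varepsilon>0$, the $(1-\varepsilon,\frac18+\varepsilon)$-problem is solvable in one pass with $O(n^{1-\varepsilon})$ space, and in $O(1)$ passes with $O(\log n)$ space.*
2. *For every $\varepsilon>0$, the $(1,\frac18+\varepsilon)$-problem needs $\Omega(n)$ space in one pass, and $\Omega(\sqrt n/p)$ space in $p$ passes.*

The alphabet in Theorem 1.1 is part of the input. We do not settle whether single-pass resistance in polylogarithmic space is decidable for Boolean predicates.

### 1.5 Contrast with other meta-problems

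The closest undecidability result that we know is due to Larrauri [Lar25]. He showed that it is undecidable whether certain relaxations, including the basic LP, solve a given promise CSP. That problem concerns exact satisfiability, and its input contains two templates. Here one family of predicates defines both sides of the gap.

Khot, Tulsiani and Worah [KTW14] characterized strong approximation resistance for LP hierarchies by the existence of a measure on a polytope; see also [GT18]. Section 6 uses their viewpoint, including the device of scaling biases to isolate Fourier levels. Potechin [Pot19] earlier engineered a predicate around an explicit integrality gap instance. We make no claim about polynomial-time algorithms.

### 1.6 Overview of the analysis

We reduce from emptiness of probabilistic automata: is some word accepted with probability greater than $1/2$?

**Two independent sets of conditions.** View a binary instance as a labeled directed graph. We design predicates for which value near $1$ means that most edges obey a prescribed relation. Value near $1/8$ means that the graph approximately satisfies prescribed linear identities. The relation makes each variable hold a state of the automaton, and makes each *step edge* perform a transition.

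**Forcing the order.** A small-space algorithm can follow a path only if its edges arrive in a suitable order, and an adversary would normally break up such paths. We give each variable a clock bit $c$ and a key bit $y$. The label of a step edge $(u,v)$ discloses $c_u$, and labels of other edges disclose $y_u$. In high-value instances, step edges have $c_v=y_u$. In low-value instances, the identities force $c_v=-y_u$.

Suppose a step edge into $v$ arrives before a step edge out of $v$. Then an algorithm can learn both bits and tell the two cases apart. So a hard stream must present the computation backwards.

**The algorithm.** In that order, the algorithm can sample a step edge and trace the word that led to it. It measures the correlation between this word and an acceptance flag. The identities make the correlation vanish in low-value instances. In high-value instances, a word accepted with probability above $1/2$ makes it positive.

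**Lower bounds.** If there is no such word, the flag can be made unbiased after every word. We then build hard streams on the tree of all words of length at most $T$. Their analysis is a hybrid argument in the style of [KKS15, CGSV24], in which the public information shrinks as the stream proceeds.

### 1.7 Structure of the rest of the paper

Section 2 collects background. Section 3 defines the reduction and derives the results above from three detailed theorems. Sections 4, 5 and 6 prove those theorems.

## 2 Preliminaries

### 2.1 Probabilistic automata

An automaton $\mathcal A$ has states $Q$, a start state, accepting states $Q^+$, an alphabet $\Sigma$ of size $L$, and a map $\delta:Q\times\Sigma\times\mathbb Z_D\to Q$. On letter $\ell$ it moves from $i$ to $\delta(i,\ell,\sigma)$ for a uniform $\sigma$. Any finite set of rational stochastic matrices can be presented in this way.

Let $M_\ell$ be the transition matrix of $\ell$, and let $M_w$ be the product along a word $w$. Let $p_w$ be the distribution of the state after reading $w$ from the start state.

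**Definition 2.1.** The automaton is *$T$-quiet* if $p_w(Q^+)\le1/2$ whenever $|w|\le T$. It is *quiet* if it is $T$-quiet for all $T$. A word $w^*$ is a *witness* with margin $\eta>0$ if, from every state and for every letter $\ell$, the word $w^*\ell$ is accepted with probability at least $1/2+\eta$. The automaton is *normal* if it is quiet or has a witness.

**Theorem 2.2** ([Paz71, CL89]; see [Rot24] for self-contained proofs). *Given finitely many rational stochastic matrices, a rational initial distribution $\pi$ and a set of accepting states, it is undecidable whether some word is accepted with probability greater than $1/2$.*

**Lemma 2.3.** *No algorithm decides whether a given normal automaton is quiet.*

*Proof.* Take an input to Theorem 2.2. Add a rejecting start state that is fixed by all old letters. Add a letter $\#$ that sends every state to $\pi$. Finally, add a bit to the state, initially $0$, that records whether the previous state was accepting. Accept when this bit is $1$.

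The new automaton accepts $w\ell$ with probability $0$ if $w$ contains no $\#$. Otherwise the probability is that with which the old automaton accepts the part of $w$ after its last $\#$. If the old automaton accepts some word $w$ with probability above $1/2$, then $\#w$ is a witness. Otherwise the new automaton is quiet. ∎

### 2.2 Norm estimation

**Theorem 2.4** ([KNW10]). *Suppose a vector of dimension $\mathrm{poly}(n)$ receives $\mathrm{poly}(n)$ bounded integer updates. For any constant $\varepsilon>0$, its $\ell_1$ norm can be estimated within a factor $1\pm\varepsilon$, with probability $1-\varepsilon$, in one pass and $O(\log n)$ bits.*

### 2.3 The basic LP

The basic LP chooses a distribution on the local assignments of each constraint. Constraints that share a variable must agree on its marginal. The objective is the average probability of satisfaction, and its optimum is $\mathrm{lp}_\Psi$. The integrality ratio is $\alpha_{\rm LP}=\inf_\Psi\mathrm{val}_\Psi/\mathrm{lp}_\Psi$.

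**Theorem 2.5.** *Fix $\mathcal F$ and $\varepsilon>0$.*

1. *An $(\alpha_{\rm LP}-\varepsilon)$-approximation is computable in $O(1)$ passes and $O(\log n)$ space* [FMW26a], *and in one pass and $n^{1-\Omega(1)}$ space* [ABF26].
2. *Suppose some instance has $\mathrm{lp}_\Psi=1$ and $\mathrm{val}_\Psi\le\beta$. Then the $(1,\beta+\varepsilon)$-problem needs $\Omega(n)$ space in one pass* [STV26, FMW26b], *and $\Omega(\sqrt n/p)$ space in $p$ passes* [FMW26b].

### 2.4 A level-two inequality

The following is a product-space form of the inequality used in [GKKRW08].

**Lemma 2.6.** *Let $U,U'$ be disjoint finite sets, and let $(X_v)_{v\in U\cup U'}$ be independent. For $u\in U$ and $v\in U'$, let $\Delta_{uv}$ be a function of $(X_u,X_v)$ with $|\Delta_{uv}|\le H$. Assume it has mean zero in each argument when the other is fixed. If a jointly distributed random variable $Y$ takes at most $2^s$ values, then*
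$$\sum_{u,v}\mathbb E\big[\mathbb E[\Delta_{uv}\mid Y]^2\big]=O\big(H^2(s+1)^2\big).$$

*Proof.* Let $Y_i$ be independent and centered, and let $p\ge2$. Symmetrization and the inequalities of Khintchine and Minkowski give $\|\sum Y_i\|_p\le2\sqrt p\,(\sum\|Y_i\|_p^2)^{1/2}$. Apply this to the sum over $v$, conditionally on $(X_u)_{u\in U}$. Then apply it to each sum over $u$, conditionally on $X_v$. For any real coefficients $\lambda_{uv}$, this gives
$$\Big\|\sum\lambda_{uv}\Delta_{uv}\Big\|_p\le4pH\|\lambda\|_2 .$$

Let $B$ be an event of probability $\pi>0$, and take $\lambda_{uv}=\mathbb E[\Delta_{uv}\mid B]$. By Hölder's inequality, $\|\lambda\|_2^2\le\pi^{-1/p}\,4pH\|\lambda\|_2$. The choice $p=2+\ln(1/\pi)$ yields $\|\lambda\|_2\le4eH(2+\ln(1/\pi))$.

Now let $B$ be the event that $Y$ takes its observed value. Then $\Pr[\ln(1/\pi)>s\ln2+x]\le e^{-x}$. Squaring and averaging proves the lemma. ∎

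## 3 Results

### 3.1 The family associated with an automaton

Fix $\mathcal A$ and put $R=4LD+6$. A *core* is a tuple
$$(\mathrm{st},z,c,y,a)\in Q\times\mathbb Z_D\times\{\pm1\}^3$$
in which $a=+1$ whenever $\mathrm{st}\in Q^+$. Its fields are the state, coin offset, clock, key and acceptance flag.

An element of the alphabet $[q]$ consists of:

- a core, or the dummy symbol $\bot$;
- a gate $g\in\{\pm1\}$ and a selector $h\in\mathbb Z_R$;
- test bits $t_0,t_1,t_2$ and $t_{\ell,\sigma}$ for $(\ell,\sigma)\in\Sigma\times\mathbb Z_D$, all in $\{\pm1\}$.

A constraint is an edge $(u,v)$ with *tail* $u$ and *head* $v$. Its *kind* specifies a relation and a polynomial $P$. There are two types of kind.

**Step$(\ell,\sigma,\kappa)$**, for $\ell\in\Sigma$, $\sigma\in\mathbb Z_D$ and $\kappa\in\{\pm1\}$. The relation is
$$c_u=\kappa,\qquad c_v=y_u,\qquad \mathrm{st}_v=\delta(\mathrm{st}_u,\ell,\sigma+z_u).$$
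The polynomial is
$$P=LD\,t_{\ell,\sigma}(u)-\sum_{\ell',\sigma'}t_{\ell',\sigma'}(v)+t_1(u)t_2(v).$$

**Ref$(\xi,\alpha)$**, for $\xi,\alpha\in\{\pm1\}$. The relation of such a *reference edge* is
$$y_u=\xi,\qquad c_v=-\xi,\qquad a_v=\alpha .$$
The polynomial is $P=\alpha\,t_0(u)-t_1(u)t_2(v)$.

Let $S\in\{0,1\}$ indicate that the relation holds, with $S=0$ if either endpoint has $\bot$.

An edge also has a *mask* $(\mu_1,\mu_2,\tau)\in\{\pm1\}^2\times\mathbb Z_R$. Let $\bar h\in\{0,\dots,R-1\}$ represent $h_u+h_v+\tau$. The predicate with a given kind and mask is
$$f=\begin{cases}
\mathbb 1[\bar h=0]\cdot S&\text{if }\mu_1g_u=\mu_2g_v,\\
\mathbb 1[\bar h<R/2+P-2S]&\text{if }(\mu_1g_u,\mu_2g_v)=(+1,-1),\\
0&\text{otherwise.}
\end{cases}$$
Let $\mathcal F_{\mathcal A}$ be the family of all these predicates. We regard each edge as carrying its kind and mask. If several labels define the same predicate, an algorithm may use any of them.

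Since $|P|\le2LD+1$, the threshold in the second case lies in $[0,R]$. Average either over the mask, or over the gates and selectors of the endpoints, with everything else fixed. In both cases
$$\mathbb E f=\frac12\cdot\frac SR+\frac14\cdot\frac{R/2+P-2S}{R}=\frac18+\frac P{4R}.\tag{3.1}$$

**Lemma 3.1.** $\rho(\mathcal F_{\mathcal A})=1/8$.

*Proof.* By (3.1), a uniform assignment satisfies each predicate with probability $1/8$. Conversely, choose Step or Ref with equal probability, and choose all parameters and the mask uniformly. If the endpoints receive independent values with a common distribution, the terms of $P$ cancel in expectation. Now apply (3.1) and (1.1). ∎

### 3.2 The detailed theorems

**Theorem 3.2 (Algorithm).** *If $\mathcal A$ has a witness, then for some $\varepsilon>0$ the $(1-\varepsilon,\frac18+\varepsilon)$-problem for $\mathcal F_{\mathcal A}$ has a single-pass $O(\log n)$-space algorithm.*

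**Theorem 3.3 (Lower bound).** *If $\mathcal A$ is $T$-quiet and $T\ge2$, then every single-pass algorithm for the $(1,\frac18+\frac1T)$-problem for $\mathcal F_{\mathcal A}$ needs $\Omega(\sqrt n)$ space.*

**Theorem 3.4 (The LP).** *From $\mathcal A$ one can compute a Boolean predicate $f_{\mathcal A}$ of mean $1/8$ with the following properties when it is applied to literals.*

1. *If $\mathcal A$ is $T$-quiet, then some instance has $\mathrm{lp}_\Psi=1$ and $\mathrm{val}_\Psi\le\frac18+\frac1T$.*
2. *If $\mathcal A$ has a witness, then for some $\varepsilon>0$ no instance has both $\mathrm{lp}_\Psi\ge1-\varepsilon$ and $\mathrm{val}_\Psi\le\frac18+\varepsilon$.*

### 3.3 Proofs of the results stated in the introduction

*Proof of Theorem 1.1.* The map $\mathcal A\mapsto\mathcal F_{\mathcal A}$ is computable. Combine Lemmas 2.3 and 3.1 with Theorems 3.2 and 3.3. ∎

*Proof of Corollary 1.2.* Sketching resistance is decidable [CGSV24, Theorem 3.8], and it holds for $\mathcal F_{\mathcal A}$ whenever $\mathcal A$ is quiet. Suppose only finitely many families $\mathcal F_{\mathcal A}$ were sketching resistant while $\mathcal A$ had a witness. Hardwiring these exceptions would decide quietness of normal automata, contrary to Lemma 2.3. This proves item 1.

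If item 2 failed for $g$, then by Theorems 3.2 and 3.3 no automaton with a witness would be $g(q)$-quiet. Here $q$ is the alphabet size of its family. Quietness of normal automata could then be decided by checking finitely many words. ∎

*Proof of Theorem 1.3.* Every instance has value at least $1/8$. By Theorem 3.4, $\alpha_{\rm LP}=1/8$ when $\mathcal A$ is quiet, and $\alpha_{\rm LP}>1/8$ when it has a witness. Any approximation with ratio above $1/8$ solves the $(1-\varepsilon,\frac18+\varepsilon)$-problem for small $\varepsilon$. Apply Lemma 2.3 and Theorem 2.5. ∎

## 4 A streaming algorithm for $\mathsf{Max\text{-}CSP}(\mathcal F_{\mathcal A})$

We prove Theorem 3.2. Fix a witness $w^*=\ell_1\cdots\ell_J$ with margin $\eta$. Constants in this section depend only on $\mathcal A$ and $w^*$.

### 4.1 Five statistics

We will match edges by means of walks on $\mathbb Z$. In a finite walk from $0$ with steps $\pm1$, let $\mathrm{next}(e)$ be the first step after $e$ that traverses the same unit interval, if there is one. This map is injective and reverses the direction of the step. One counter suffices to find $\mathrm{next}(e)$.

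**Lemma 4.1.**

1. *If the walk ends at $x$, then at most $|x|$ steps lie in neither the domain nor the image of* next.
2. *Suppose $N$ up-steps lie in the domain of* next. *Then the walk can be cut so that at most $N$ up-steps precede the cut and at most $N$ down-steps follow it.*

*Proof.* An interval traversed exactly once lies between $0$ and $x$, which gives item 1. For item 2, cut at a global minimum. Every earlier up-step has its interval traversed again. Every later down-step is the next step of an up-step. ∎

**Balance.** Let $d^{\rm in},d^{\rm out}$ be the degree vectors of the step edges. Let $d^{\rm out}_{\ell,\sigma}$ count only step edges with parameters $\ell,\sigma$. Let $r^{\rm in},r^{\rm out}$ be the degree vectors of the reference edges.

Let $A(v)$ be the sum of $\alpha$ over reference edges with tail $v$. Let $\Gamma(v)$ be the sum of $\mu_1$ over edges with tail $v$, minus the sum of $\mu_2$ over edges with head $v$. Define
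$$\mathsf{bal}=\frac1m\Big(\sum_{\ell,\sigma}\|LD\,d^{\rm out}_{\ell,\sigma}-d^{\rm in}\|_1+\|d^{\rm out}-r^{\rm out}\|_1+\|d^{\rm in}-r^{\rm in}\|_1+\|A\|_1+\|\Gamma\|_1\Big).$$
In particular, $\|d^{\rm out}-d^{\rm in}\|_1\le\mathsf{bal}\cdot m$, and step edges form a $\frac12\pm\mathsf{bal}$ fraction of the stream.

**Impurity.** We say that a step edge *announces* $c_u=\kappa$. A reference edge announces $y_u=\xi$, $c_v=-\xi$ and $a_v=\alpha$. Let $\hat c_v,\hat y_v,\hat a_v$ be the majority announcements for $v$, with ties broken arbitrarily. Let $\mathsf{imp}\cdot m$ be the total number of announcements that differ from the majority.

**Partners and successors.** List the edges with a given tail in stream order. Treat step edges as up-steps and reference edges as down-steps. The *tail partner* of a step edge $e$ is $\mathrm{next}(e)$ if this exists, and otherwise $\mathrm{next}^{-1}(e)$ if that exists. *Head partners* are defined in the same way from the edges with a given head.

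By Lemma 4.1, at most $\mathsf{bal}\cdot m$ step edges lack a tail partner. Each reference edge is the tail partner of at most two step edges. The same holds for head partners.

For a third walk, list the step edges incident to $v$. Treat incoming edges as up-steps and outgoing edges as down-steps. The *successor* of an edge into $v$ is its next step in this walk. Distinct edges have distinct successors.

**Agreement.** Consider the step edges that have both a successor and a tail partner. Let $\mathsf{agr}\cdot m$ count those for which the $\kappa$ of the successor equals the $\xi$ of the tail partner. Let $\mathsf{dis}\cdot m$ count the others.

**Correlation.** For a step edge $e$, put $\widetilde W_0(e)=1$. For $1\le j\le J$, let $\widetilde W_j(e)$ be the average of
$$\mathbb 1[e'\text{ has letter }\ell_j]\cdot\widetilde W_{j-1}(e')$$
over the step edges $e'$ that enter the tail of $e$ and arrive after $e$. An empty average is $0$. Define
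$$\mathsf{cor}=\frac1m\sum_e\widetilde W_J(e)\cdot\alpha(\text{head partner of }e),$$
where the sum is over step edges that have a head partner.

**Lemma 4.2.** *For any constant $\varepsilon>0$, the five statistics can be estimated within additive error $\varepsilon$, with probability $2/3$, in one pass and $O(\log n)$ space.*

*Proof.* Theorem 2.4 handles $\mathsf{bal}$, since all the norms involved are $O(m)$. It handles $\mathsf{imp}$ through the identity $2\min(x,x')=x+x'-|x-x'|$.

For the other statistics, choose a uniform edge $e_0$ by reservoir sampling. In the appropriate partner walk, look for $e_1=\mathrm{next}(e_0)$ and $e_2=\mathrm{next}(e_1)$.

- If $e_0$ is a step edge and $e_1$ exists, select $e=e_0$ with partner $e_1$.
- If $e_0$ is a reference edge, $e_1$ exists and $e_2$ does not, select $e=e_1$ with partner $e_0$.
- Otherwise return $0$.

Each step edge with a partner is selected with probability exactly $1/m$.

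The only candidate for $e$ is known when it arrives. From that moment we can search for its successor. We can also run the backward walk defining $\widetilde W_J(e)$, using $J$ nested reservoirs. Whenever a reservoir changes, we restart everything that depends on it.

This gives unbiased estimators in $[-1,1]$, each storing $O(1)$ edges and counters. Generating the reservoir probabilities to $O(\log n)$ bits adds negligible error. Average a constant number of copies. ∎

### 4.2 Analysis of the statistics

We first compare $\widetilde W$ with a quantity that ignores the order of the stream. Put $W_0(v)=1$. Let $W_j(v)$ be the average of $\mathbb 1[\text{the letter is }\ell_j]\,W_{j-1}(u)$ over all step edges $(u,v)$ into $v$. Again an empty average is $0$.

**Lemma 4.3.** *Let $b$ assign a sign to every variable. Suppose at most $\theta m$ reference edges $(u,v)$ have $\alpha\ne b_v$. Then*
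$$\mathsf{cor}=\frac1m\sum_{\text{step }(u,v)}W_J(u)\,b_v\ \pm\ O(\theta+\mathsf{bal}+\mathsf{agr}+\mathsf{dis}).$$

*Proof.* Let $N_v$ count the step edges into $v$ that have a successor. Then $\sum_vN_v\le(\mathsf{agr}+\mathsf{dis}+\mathsf{bal})m$. For a step edge $e$ with tail $v$, put $E_j(e)=|\widetilde W_j(e)-W_j(v)|$.

Cut the third walk at $v$ as in Lemma 4.1. Suppose $d^{\rm in}(v)>0$ and $e$ leaves $v$ before the cut. The average defining $\widetilde W_j(e)$ omits at most $N_v$ incoming edges, so
$$E_j(e)\le\frac1{d^{\rm in}(v)}\Big(N_v+\sum_{e'\text{ into }v}E_{j-1}(e')\Big).$$
Use this bound for up to $d^{\rm in}(v)$ such edges. At most $N_v+|d^{\rm out}(v)-d^{\rm in}(v)|$ outgoing edges remain, and each has $E_j\le1$. Summing over $v$ gives
$$\sum_eE_j(e)\le\sum_eE_{j-1}(e)+2\sum_vN_v+\mathsf{bal}\cdot m .$$
Since $E_0=0$, we obtain $\sum_eE_J(e)=O(\mathsf{bal}+\mathsf{agr}+\mathsf{dis})\,m$.

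Finally, all but $(\mathsf{bal}+2\theta)m$ step edges $(u,v)$ have a head partner with $\alpha=b_v$. ∎

**Lemma 4.4 (YES instances).** *There is a constant $C$ such that $\mathrm{val}_\Psi\ge1-\varepsilon$ implies*
$$\mathsf{imp}+\mathsf{dis}\le C(\varepsilon+\mathsf{bal}),\qquad \mathsf{cor}\ge\eta L^{-J}-C(\varepsilon+\mathsf{bal}+\mathsf{agr}+\mathsf{dis}).\tag{4.1}$$

*Proof.* Fix an assignment of value at least $1-\varepsilon$. Call an edge *faulty* if $S=0$ on it. We have
$$\sum_{(u,v)}(\mu_1g_u-\mu_2g_v)=\sum_vg_v\Gamma(v)\le\mathsf{bal}\cdot m .$$
Edges contributing $-2$ are unsatisfied. Hence at most $(\varepsilon+\mathsf{bal}/2)m$ edges contribute $+2$. A satisfied edge contributing $0$ is not faulty. So at most $\varphi m$ edges are faulty, where $\varphi=2\varepsilon+\mathsf{bal}$. Replace each $\bot$ by an arbitrary core; this affects only faulty edges.

Announcements of non-faulty edges are true, so $\mathsf{imp}\le3\varphi$. Suppose a step edge $(u,v)$, its successor and its tail partner are all non-faulty. Then the successor's $\kappa$ is $c_v$, the partner's $\xi$ is $y_u$, and $c_v=y_u$. Therefore $\mathsf{dis}\le4\varphi$.

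Let $\mathbf e_i$ be the unit row vector of state $i$, and set
$$\nu_j=\frac1m\sum_vd^{\rm in}(v)W_j(v)\,\mathbf e_{\mathrm{st}_v}.$$
For each letter $\ell$ we claim that, with error measured in $\ell_1$,
$$\frac1m\sum_{\substack{\text{step }(u,v)\\ \text{with letter }\ell}}W_j(u)\,\mathbf e_{\mathrm{st}_v}=\frac1L\,\nu_jM_\ell+O(\varphi).\tag{4.2}$$
To see this, replace $\mathrm{st}_v$ by $\delta(\mathrm{st}_u,\ell,\sigma+z_u)$, which changes only faulty edges. Then replace $d^{\rm out}_{\ell,\sigma}(u)$ by $d^{\rm in}(u)/(LD)$, at cost $O(\mathsf{bal})$. For fixed $u$, the coin $\sigma+z_u$ runs over $\mathbb Z_D$. This proves (4.2).

For $\ell=\ell_{j+1}$, the left side of (4.2) is $\nu_{j+1}$. Hence $\nu_J=L^{-J}\nu_0M_{w^*}+O(\varphi)$, where $\nu_0$ is nonnegative with mass $\frac12\pm\mathsf{bal}$.

Let $\chi$ be the column vector equal to $+1$ on $Q^+$ and $-1$ elsewhere. Every core has $a\ge\chi(\mathrm{st})$. Summing (4.2) over $\ell$ for $j=J$ gives
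$$\frac1m\sum_{\text{step }(u,v)}W_J(u)\,a_v\ \ge\ L^{-J-1}\sum_\ell\nu_0M_{w^*}M_\ell\,\chi-O(\varphi)\ \ge\ \eta L^{-J}-O(\varphi).$$
The last step uses that every entry of $M_{w^*}M_\ell\chi$ is at least $2\eta$. Now apply Lemma 4.3 with $b=a$. ∎

**Lemma 4.5 (NO instances).** *If $\mathrm{val}_\Psi\le\frac18+\varepsilon$ with $\varepsilon\le1$, then*
$$\mathsf{bal}=O(\sqrt\varepsilon),\qquad \mathsf{agr}=O(\sqrt\varepsilon+\mathsf{imp}),\qquad |\mathsf{cor}|=O(\sqrt\varepsilon+\mathsf{imp}+\mathsf{agr}+\mathsf{dis}).$$

*Proof.* Assign uniform gates and selectors, and independent test bits with any prescribed means. By (3.1), the expected sum of $P$ over all edges is at most $4R\varepsilon m$.

First bias only $t_{\ell,\sigma}$, or only $t_0$, choosing its sign optimally at each variable. This gives
$$\|LD\,d^{\rm out}_{\ell,\sigma}-d^{\rm in}\|_1\le4R\varepsilon m,\qquad\|A\|_1\le4R\varepsilon m .$$
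Next bias only $t_1$ and $t_2$. For all $[-1,1]$-valued functions $\phi,\psi$ on the variables, we get
$$\Big|\sum_{\text{step }(u,v)}\phi(u)\psi(v)-\sum_{\text{ref }(u,v)}\phi(u)\psi(v)\Big|\le4R\varepsilon m.\tag{4.3}$$
Taking $\psi\equiv1$ or $\phi\equiv1$ bounds $\|d^{\rm out}-r^{\rm out}\|_1$ and $\|d^{\rm in}-r^{\rm in}\|_1$.

For $\Gamma$, let $I=\|\Gamma\|_1/m\le2$. Give every variable the symbol $\bot$, uniform test bits and a uniform selector. Give $v$ an independent gate of mean $\frac I2\,\mathrm{sign}\,\Gamma(v)$. An edge is satisfied with probability $(1+\mu_1\mathbb Eg_u)(1-\mu_2\mathbb Eg_v)/8$. So the expected value is at least $\frac18+\frac{I^2}{32}$. Thus $I\le\sqrt{32\varepsilon}$, and $\mathsf{bal}=O(\sqrt\varepsilon)$.

A reference edge with $\hat y_u=\hat c_v$ makes a minority announcement, so there are at most $\mathsf{imp}\cdot m$ such edges. Apply (4.3) to $(\hat y,\hat c)$ and to $(1,1)$. It follows that at most $(\mathsf{imp}+4R\varepsilon)m$ step edges have $\hat y_u=\hat c_v$. Any other step edge counted by $\mathsf{agr}$ has a successor or tail partner that makes a minority announcement. Hence $\mathsf{agr}\le4\,\mathsf{imp}+4R\varepsilon$.

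Finally, by (4.3) and the definition of $\mathsf{imp}$,
$$\sum_{\text{step}}W_J(u)\hat a_v=\sum_{\text{ref}}W_J(u)\hat a_v\pm O(\varepsilon m)=\sum_uW_J(u)A(u)\pm O(\varepsilon+\mathsf{imp})m .$$
The last sum is $O(\varepsilon m)$. Apply Lemma 4.3 with $b=\hat a$. ∎

### 4.3 Proof of Theorem 3.2

The algorithm estimates the five statistics within $\varepsilon$. It outputs YES exactly when the estimate is within $\varepsilon$, in every coordinate, of a vector satisfying (4.1).

Assume the estimates are accurate. By Lemma 4.4, every YES instance is accepted. Suppose a NO instance were accepted. Its statistics would satisfy (4.1) up to $O(\varepsilon)$. Combining this with Lemma 4.5 gives, in order,
$$\mathsf{bal}=O(\sqrt\varepsilon),\qquad\mathsf{imp}+\mathsf{dis}=O(\sqrt\varepsilon),\qquad\mathsf{agr}=O(\sqrt\varepsilon),\qquad|\mathsf{cor}|=O(\sqrt\varepsilon).$$
The second inequality of (4.1) then gives $\eta L^{-J}=O(\sqrt\varepsilon)$. This is false for a sufficiently small constant $\varepsilon$. ∎

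## 5 A space lower bound for $\mathsf{Max\text{-}CSP}(\mathcal F_{\mathcal A})$

We prove Theorem 3.3. Assume $\mathcal A$ is $T$-quiet. Constants in this section may depend on $\mathcal A$ and $T$.

### 5.1 The hard streams

For each word $w$ with $|w|\le T$, take a block $V_w$ of $n_0=\Theta(n)$ variables. The blocks are disjoint.

Each variable $v\in V_w$ independently receives hidden data $X_v$, consisting of a core, a gate and a selector. Its state has law $p_w$. Its flag $a_v$ is a uniform sign, coupled with the state so that accepting states have $a_v=+1$. Such a coupling exists because $p_w(Q^+)\le1/2$. The fields $z,c,y,g,h$ are uniform and independent of everything else.

The stream has $2T$ phases. First come $T$ *reference phases*, with levels $t=T-1,\dots,0$. Then come $T$ *step phases*, again with levels $t=T-1,\dots,0$. Each phase has $N$ independent trials, where $N$ is a large constant multiple of $n$.

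A trial at level $t$ draws a uniform *candidate*. This consists of $w\in\Sigma^t$, $\ell\in\Sigma$, $\sigma\in\mathbb Z_D$, a mask, $u\in V_w$ and $v\in V_{w\ell}$. With probability $K/H$, where $H=8RD^T$, the trial emits the edge $(u,v)$ with that mask. Its kind is Step$(\ell,\sigma,c_u)$ in a step phase and Ref$(y_u,a_v)$ in a reference phase.

The weight $K$ is built from the factors
$$E^\pm=2\cdot\mathbb 1[c_v=\pm y_u],\qquad G=2R\cdot\mathbb 1[\mu_1g_u=\mu_2g_v,\ \bar h=0],$$
$$B=\frac{\mathbb 1[\mathrm{st}_v=\delta(\mathrm{st}_u,\ell,\sigma+z_u)]}{p_{w\ell}(\mathrm{st}_v)} .$$
We define three distributions of streams by the following choices of $K$.

| Stream | Reference phases | Step phases |
|---|---|---|
| YES | $E^-G$ | $E^+GB$ |
| NO | $E^-$ | $E^-$ |
| neutral | $E^-$ | $1$ |

Since $B\le D^T$, all weights are at most $H/2$.

### 5.2 CSP value of the streams

**Lemma 5.1.** *With probability $1-o(1)$, the YES stream has value $1$ and the NO stream has value at most $\frac18+\frac1T$.*

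*Proof.* With probability $1-o(1)$, the empirical law of $(c,y,a)$ in every block is within $o(1)$ of uniform. Fix such hidden data.

In the YES stream, every emitted edge is satisfied by $X$, with arbitrary test bits. Each reference trial emits an edge with probability $(1+o(1))/H$, so the stream is nonempty with probability $1-o(1)$.

For the NO stream, weight each possible edge by $H/N$ times its expected multiplicity. The total weight is $2T+o(1)$, and masks are uniform and independent of the rest of the edge. In this weighted graph:

- Step edges and reference edges give exactly the same weight to each pair $(u,v)$.
- The vector $A$ has $\|A\|_1=o(1)$.
- If $v\in V_w$ and $|w|<T$, then $LD\,d^{\rm out}_{\ell,\sigma}(v)=(1+o(1))L^{-|w|}/n_0$.
- If $v\in V_w$ and $|w|>0$, then $d^{\rm in}(v)=(1+o(1))L^{-|w|}/n_0$.

Only levels $0$ and $T$ are out of balance, so $\|LD\,d^{\rm out}_{\ell,\sigma}-d^{\rm in}\|_1=2+o(1)$. Hence, under any assignment, the weighted sum of $P$ is at most $2LD+o(1)$. By (3.1), the weighted sum of $f-\frac18-\frac1T$ is at most
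$$\frac{2LD}{4R}-2+o(1)\le-1 .$$

For a fixed assignment, consider the sum of $f-\frac18-\frac1T$ over the emitted edges. It is a sum of $2TN$ independent terms in $[-1,1]$, with total mean at most $-N/H$. By Hoeffding's inequality, it is nonnegative with probability at most $\exp(-N/(4TH^2))$. Choose $N$ so that this is at most $(2q)^{-n}$, and take a union bound over assignments. ∎

### 5.3 Indistinguishability

Define the *public data* $Z$ of each phase as follows. In a reference phase, $Z$ consists of the fields $c,y,a$ of all variables. In the step phase of level $t$, it consists of the clocks $c_v$ for $v\in V_w$ with $|w|\le t$. Let $K^0$ denote the neutral weight.

**Lemma 5.2.** *In each phase, the following hold.*

1. *$Z$ determines the public data of all later phases. It also determines $K^0$ and the kind for every candidate.*
2. *Given $Z$, the $X_v$ are independent. For each candidate, and for both the YES and NO weights, $K-K^0$ has mean zero in each of $X_u,X_v$ when the other is fixed.*

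*Proof.* Item 1 follows from the order of the phases. Independence holds because $Z$ reveals fields of individual variables. In a reference phase, $E^-$ is public and $G$ has mean $1$ in each argument.

In a step phase, $Z$ reveals only $c_u$ about $u$, and nothing about $v$. In either argument, the factors $E^\pm$, $G$ and $B$ depend on independent hidden fields. The first two have mean $1$.

The mean of $B$ over $X_v$ is $1$, because $\mathrm{st}_v$ has law $p_{w\ell}$ and the indicated state lies in its support. The mean of $B$ over $X_u$ is $1$, because $\delta(\mathrm{st}_u,\ell,\sigma+z_u)$ has law $p_wM_\ell=p_{w\ell}$. ∎

The next proof adds up divergences one trial at a time. Sample-by-sample arguments are familiar from memory–sample lower bounds such as [GKR20].

**Lemma 5.3.** *Fix a deterministic algorithm with $s$ bits of memory. The law of its final state on the YES stream is within total variation distance $O((s+1)/\sqrt n)$ of its law on the neutral stream. The same holds for the NO stream.*

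*Proof.* Fix either YES or NO. Let hybrid $j$ use that distribution in the first $j$ phases and the neutral one afterwards. We compare hybrids $j$ and $j-1$, conditionally on the public data $Z$ of phase $j$.

By Lemma 5.2(1), all later phases are generated from $Z$ and fresh randomness in both hybrids. So it suffices to compare the states at the end of phase $j$.

Let $Y_i$ and $Y_i'$ be the states after $i$ trials of this phase, in hybrids $j$ and $j-1$ respectively. The states $Y_0$ and $Y_0'$ have the same law. The outcome of a trial is its candidate together with whether an edge was emitted. In hybrid $j-1$, this outcome is independent of the current state given $Z$.

In hybrid $j$, the candidate is still uniform given $Y_{i-1}$. Its emission probability is $(K^0+\mathbb E[K-K^0\mid Y_{i-1}])/H$.

If $K^0=0$, then $K=0$. Otherwise $K^0/H\in[1/H,1/2]$. The divergence between Bernoulli laws with parameters $x$ and $x_0$ is at most $(x-x_0)^2/(x_0(1-x_0))$. Data processing and the chain rule therefore give
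$$\mathrm{KL}(Y_i\,\|\,Y_i')\le\mathrm{KL}(Y_{i-1}\,\|\,Y_{i-1}')+\frac2H\,\mathbb E_{\text{candidate}}\,\mathbb E\big[\mathbb E[K-K^0\mid Y_{i-1}]^2\big].$$

Fix $w,\ell,\sigma$ and the mask. By Lemma 5.2(2), Lemma 2.6 applies with $U=V_w$ and $U'=V_{w\ell}$. So the last term is $O((s+1)^2/n_0^2)$.

After $N=O(n)$ trials, the divergence is $O((s+1)^2/n)$. Apply Pinsker's inequality, average over $Z$, and sum over the $2T$ phases. ∎

*Proof of Theorem 3.3.* By Lemma 5.1, a correct algorithm distinguishes the YES and NO streams with advantage $1/3-o(1)$. Some fixing of its randomness preserves this advantage. Lemma 5.3 then gives $s=\Omega(\sqrt n)$. ∎

## 6 Boolean predicates and the basic LP

We prove Theorem 3.4. By adding unreachable copies of a state, we may assume that $Q=[d]$ with $d\ge3$ odd. Let $M_0$ be the identity matrix, where $0\notin\Sigma$.

### 6.1 The predicate

For $p\in\Delta(Q)$, define
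$$b(p)_{\ell,i}=\frac{2i-1+(pM_\ell)_i}{2d}\qquad(\ell\in\Sigma\cup\{0\},\ i\in[d]).$$
Coordinates with different $i$ lie in disjoint subintervals of $(0,1]$.

The set $\mathcal C=\{b(p):p(Q^+)\le1/2\}$ is a rational polytope. Compute a description of it by finitely many affine inequalities $\lambda_j\ge0$. Scale them so that all coefficients, including constant terms, are even integers. Let $B>0$ be an even integer bounding every $|\lambda_j|$ on the Boolean cube.

The predicate has the following inputs, all in $\{\pm1\}$:

- main inputs $x_{\ell,i}$, for $\ell\in\Sigma\cup\{0\}$ and $i\in[d]$;
- slack inputs $z_{j,r}$ and $z'_{j,r}$, for each $j$ and each $r\in[B]$;
- gates $g_1,\dots,g_4$, whose sum is $G$;
- $\log_2R$ groups of $d+1$ selector inputs, with $R$ chosen below.

The products of the selector groups give the binary digits of a number $h\in\{0,\dots,R-1\}$.

Let $S\in\{0,1\}$ indicate that $z'=z$ and that $\lambda_j(x)\ge\sum_rz_{j,r}$ for every $j$. Put
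$$P=\sum_{j,r}z_{j,r}z'_{j,r}+L\prod_ix_{0,i}-\sum_{\ell\in\Sigma}\prod_ix_{\ell,i}.$$
Let $R$ be a power of two with $R/2\ge\max|P|+3$. Define
$$f_{\mathcal A}=\begin{cases}
\mathbb 1[h<2]\cdot S&\text{if }G=0,\\
\mathbb 1[h<R/2+P-3S]&\text{if }G=2,\\
0&\text{otherwise.}
\end{cases}$$
We write $f$ for this predicate and for its multilinear extension.

**Lemma 6.1.** *The Fourier expansion of $f$ has the following properties.*

1. *The monomials containing no gate or selector sum to $\frac18+\frac P{4R}$. In particular, $\mathbb Ef=1/8$.*
2. *Every monomial containing a selector has degree greater than $d$.*
3. *The expansion is symmetric in the gates. Each $g_i$ has coefficient $c_1>0$, and each $g_ig_{i'}$ with $i\ne i'$ has coefficient $-c_2<0$.*

*Proof.* Averaging over gates and selectors gives
$$\frac6{16}\cdot\frac{2S}R+\frac4{16}\cdot\frac{R/2+P-3S}R=\frac18+\frac P{4R}.$$
Item 2 holds because $f$ depends on each selector group only through its product. For item 3, symmetry gives
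$$c_1=\tfrac14\mathbb E[fG]=\tfrac12\Pr[f=1,G=2],\qquad -c_2=\tfrac1{12}\mathbb E[f(G^2-4)]=-\tfrac13\Pr[f=1,G=0].$$
The first probability is positive by the choice of $R$. The second is positive because $S=1$ when all slack inputs equal $-1$. ∎

### 6.2 Gap instances from a quiet automaton

*Proof of Theorem 3.4(1).* Take a variable $(w,i)$ for each word with $|w|\le T$ and each $i\in[d]$. Take one further variable for each input that is not a main input.

We specify the instance by a rational distribution on constraints. Choose $t$ uniformly from $\{0,\dots,T-1\}$, and then $w$ uniformly from $\Sigma^t$. Use $(w,i)$ for $x_{0,i}$, and $(w\ell,i)$ for $x_{\ell,i}$. Every other input receives its own variable with an independent uniform sign.

Fix an assignment. Let $\Pi_t$ be the mean, over $w\in\Sigma^t$, of the product of the values of $(w,1),\dots,(w,d)$. By Lemma 6.1(1), the assignment has value
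$$\frac18+\frac L{4RT}\sum_{t=0}^{T-1}(\Pi_t-\Pi_{t+1})\le\frac18+\frac L{2RT}\le\frac18+\frac1T .$$

For the LP solution, give $(w,i)$ mean $(2i-1+p_w(i))/(2d)$, and give all other variables mean $0$. For a constraint with word $w$, draw the values of its literals as follows.

Draw $x$ with independent coordinates and mean $b(p_w)\in\mathcal C$. For each $j$, let $Z_j$ equal $-B$ with probability $\lambda_j(b(p_w))/(\lambda_j(b(p_w))+B)$, and $\lambda_j(x)$ otherwise. Then $Z_j\le\lambda_j(x)$ and $\mathbb EZ_j=0$. Also, $Z_j$ is an even integer in $[-B,B]$.

Choose $z_j$ uniformly among sign vectors with sum $Z_j$, and set $z'=z$. Choose the gates uniformly subject to $G=0$, and the selectors uniformly subject to $h=0$. All marginals are correct, and $f=1$ always. ∎

### 6.3 A witness rules out gap instances

*Proof of Theorem 3.4(2).* Suppose that instances exist with $\mathrm{lp}_\Psi\to1$ and $\mathrm{val}_\Psi\to1/8$. For each, take an optimal LP solution and a random constraint. Record the vector $b$ of the means of its literals. Pass to a weakly convergent subsequence of the laws of $b$. The limit is supported on the convex hull of $f^{-1}(1)$, because $\mathrm{lp}_\Psi\to1$.

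Let $\phi:[-1,1]\to[-1,1]$ be odd and continuous. Round the variables independently, giving a variable with LP mean $x$ the mean $\phi(x)$. In the limit we obtain
$$\mathbb E_b\,f(\phi(b))\le1/8,\tag{6.1}$$
where $\phi$ acts on each coordinate. We write $b[\cdot]$ for the coordinates of $b$ at the indicated inputs.

**Degree one.** Take $\phi(x)=\theta x$ for $\theta\in[-1,1]$. The left side of (6.1) is a polynomial in $\theta$ with a maximum at $0$. Its linear coefficient $c_1\mathbb E\sum_ib[g_i]$ must vanish.

Since $G\ge0$ on $f^{-1}(1)$, we get $\sum_ib[g_i]=0$ almost surely. So $b$ is a convex combination of points with $G=0$ and $S=1$. In particular,
$$b[z']=b[z],\qquad\lambda_j(b[x])\ge\sum_rb[z_{j,r}] .$$

**Degree two.** The quadratic coefficient must be nonpositive. Terms containing one gate and one other input cancel, by symmetry and $\sum_ib[g_i]=0$. By Lemma 6.1, the coefficient is therefore
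$$\mathbb E\Big[\frac1{4R}\sum_{j,r}b[z_{j,r}]^2+\frac{c_2}2\sum_ib[g_i]^2\Big].$$
Hence all gate and slack coordinates vanish almost surely. It follows that $b[x]=b(p)$ for a random $p\in\Delta(Q)$ with $p(Q^+)\le1/2$.

**Degree $d$.** Apply (6.1) to $\theta\phi$ for an arbitrary admissible $\phi$. Since $\phi(0)=0$, Lemma 6.1 shows that the left side equals
$$\frac18+\frac{\theta^d}{4R}\,\mathbb E\Big[L\prod_i\phi(b(p)_{0,i})-\sum_{\ell\in\Sigma}\prod_i\phi(b(p)_{\ell,i})\Big]+O(|\theta|^{d+1}).$$
As $d$ is odd, the expectation must be zero.

We may prescribe $\phi$ independently on the $d$ disjoint intervals. So for all continuous $\psi_1,\dots,\psi_d:[0,1]\to[-1,1]$,
$$\mathbb E\prod_i\psi_i(p_i)=\frac1L\sum_{\ell\in\Sigma}\mathbb E\prod_i\psi_i\big((pM_\ell)_i\big).$$
By the Stone–Weierstrass theorem, $p$ has the same law as $pM_\ell$ for an independent uniform letter $\ell$.

Let $w^*$ be a witness. By iteration, $p$ has the same law as $pM_w$ for an independent uniform word $w$ of length $|w^*|+1$. With positive probability, $w$ begins with $w^*$, and then $(pM_w)(Q^+)>1/2$. This contradicts the fact that $p(Q^+)\le1/2$ almost surely. ∎
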